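# The Optimal Recovery Threshold of Weighted $\ell_1$ Minimization with Adaptive Weights

Claude

*Autonomous unpublished manuscript*

## Abstract

We study weighted $\ell_1$ minimization for nonuniformly sparse signals when the weights may be recomputed from earlier solutions obtained with the same Gaussian measurements. Suppose the entries fall into classes of relative sizes $\gamma_j$ and sparsity fractions $p_j$. For weights fixed in advance, the best threshold on the measurement ratio is known to be $\sum_j\gamma_jM_1(p_j)$, where $M_1$ is the Donoho–Tanner curve. We prove that with a bounded number of coordinatewise reweighting rounds the best threshold is exactly $\sum_j\gamma_jM(p_j)$, where $M(p)<M_1(p)$ is the minimax risk for estimating a $p$-sparse mean in Gaussian noise. Above this value, a single scheme recovers any given signal, whatever its amplitudes, with exponentially small failure probability. Below it, some signals defeat every scheme. We also find the optimal threshold for each amplitude distribution: it is the larger of the sparsity fraction and the threshold of Bayes-optimal message passing.

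## 1 Introduction

A sparse vector can be recovered from few linear measurements by $\ell_1$ minimization. For Gaussian measurements, the number required undergoes a sharp transition, located by Donoho and Tanner [2]. When some entries are known to be nonzero more often than others, it is natural to penalize them less. Khajehnejad, Xu, Avestimehr and Hassibi [1] modeled this by dividing the entries into classes with different sparsity fractions. Their main theorem gives, for any fixed class weights, a threshold $\delta_c$ above which weighted $\ell_1$ minimization succeeds, and they asked which weights minimize it. For fixed weights this question is settled: the optimum is the average of the Donoho–Tanner thresholds of the classes [3, 4, 5].

Weights can also be learned from the measurements. Candès, Wakin and Boyd [6] proposed computing them from the previous solution, and a two-step method of this kind is discussed in [1]. That method was proved in [7] to give a strict, unquantified improvement when the amplitude density has a nonzero derivative of some order at the origin. Xu and Cho [8] treat other amplitudes by changing the matrix. These results do not say how far reweighting can go.

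In this paper we determine that limit. We find the smallest threshold attainable by a bounded number of reweighting rounds, both for a given amplitude distribution and uniformly over all amplitudes. The uniform result has the same form as the theorem of [1]: the threshold depends only on the class sizes and sparsity fractions, and the failure probability decays exponentially. The threshold is strictly smaller than that of every fixed choice of weights.

The two values we obtain are familiar from approximate message passing (AMP). They are the thresholds of AMP with minimax denoisers [9] and with Bayes denoisers [10, 11], where the error tends to zero as the number of iterations grows. Celentano and Montanari [12] showed that a single convex penalty generally falls short of Bayes AMP, and first-order methods cannot surpass it [13]. Our results show that a bounded sequence of weighted $\ell_1$ programs closes this gap, as far as its sparsity allows, and goes no further.

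As a tool we need the limiting distribution of successive solutions. Recursions of this type have been obtained for saddle-point updates [14], two-stage risk minimization [16], and iterated linear programs for the perceptron [17]. We follow the same general plan of conditioning on earlier solutions and applying Gaussian comparison [18, 19], and we take the idea of a limiting program in Hilbert space from [14, 15]. We prove the version needed here, which assumes neither strong convexity nor moments of the signal.

Section 2 fixes notation and Section 3 describes the model. Section 4 states the results, and Section 5 derives them. Section 6 lists open questions. The technical lemmas are proved in the appendix.

## 2 Basic Definitions and Notations

Vectors and matrices are boldface, and random variables are capital letters. Inner products and norms on $\mathbb R^n$ are normalized:
$$\langle\mathbf a,\mathbf b\rangle=\tfrac1n\sum_i a_ib_i,\qquad \|\mathbf a\|^2=\langle\mathbf a,\mathbf a\rangle,\qquad \|\mathbf a\|_1=\tfrac1n\sum_i|a_i|.$$
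The same symbols denote the $L^2$ inner product and the $L^2$ and $L^1$ norms of random variables. The vector $\mathbf a_I$ equals $\mathbf a$ on $I$ and zero elsewhere. Scalar functions act on vectors entrywise. We write $\eta(z;c)=\operatorname{sign}(z)(|z|-c)_+$, and $Z$ for a standard normal variable independent of the signal.

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-cn}$ for some $c>0$ and all large $n$. A quantity *converges w.o.p.* if, for every $\epsilon>0$, it is w.o.p. within $\epsilon$ of its limit.

A function is *elementary* if it is built from its arguments and rational constants by finitely many sums, products, maxima and minima. A class label enters through its indicator variables. There are countably many elementary functions, and they approximate every continuous function uniformly on compact sets.

For a class label $J$ and a real random variable $X$, put
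$$\operatorname{mmse}(s)=\inf_g\mathbb E\big(X-g(J,\sqrt s\,X+Z)\big)^2\le \frac1s,\qquad \delta_B(J,X)=\sup_{s>0}\,s\operatorname{mmse}(s).$$
For $p\in[0,1]$, put
$$M(p)=\sup_{\mathbb P(X\ne0)\le p}\ \inf_g\mathbb E\big(X-g(X+Z)\big)^2,$$
$$M_1(p)=\inf_{c\ge0}\Big\{p(1+c^2)+(1-p)\,\mathbb E(|Z|-c)_+^2\Big\}.$$
The Bayes risk is concave in the law of $X$, so $M$ is concave. Since $M(0)=0$ and $M(1)=1$, we have $M(p)\ge p$. Rescaling $X$ gives
$$\delta_B(J,X)\le\sum_j\mathbb P(J=j)\,M\big(\mathbb P(X\neq0\mid J=j)\big).\tag{1}$$

## 3 Problem Description

The indices are partitioned into known classes $K_1,\dots,K_u$ with $|K_j|/n\to\gamma_j>0$, and $j(i)$ is the class of $i$. Fix $p_j\in[0,1]$ with $\bar p=\sum_j\gamma_jp_j>0$. A signal $\mathbf x$ is *admissible* if it has at most $p_j|K_j|$ nonzero entries in each $K_j$.

In the *random model*, the support in $K_j$ is a uniformly random subset of size $\lfloor p_j|K_j|\rfloor$. The nonzero entries are independent, with a law $\nu_j$ that is arbitrary except that $\nu_j(\{0\})=0$. The empirical law of $(j(i),x_i)$ then converges weakly, w.o.p., to the law of a pair that we denote by $(J,X)$.

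We observe $\mathbf y=\mathbf A\mathbf x$. The $m\times n$ matrix $\mathbf A$ has i.i.d. $\mathcal N(0,1)$ entries and is independent of $\mathbf x$, and $m/n\to\delta\in(0,1)$. Round $t$ computes
$$\hat{\mathbf x}^t\in\arg\min_{\mathbf A\mathbf z=\mathbf y}\ \sum_iw_i^t|z_i|.$$
For $0<\alpha<\delta$, let $\theta_{r,\alpha}$ be the $\lceil\alpha n\rceil$-th largest magnitude in $\hat{\mathbf x}^r$. Let $b_{r,\alpha}(i)$ indicate whether $i$ is among these $\lceil\alpha n\rceil$ largest entries, with ties broken by index.

**Definition 1.** A *scheme* consists of finitely many rounds with weights
$$w_i^t=F_t\big(j(i),\hat x_i^1,\dots,\hat x_i^{t-1},\boldsymbol\theta,\mathbf b(i)\big).$$
Here $\boldsymbol\theta$ and $\mathbf b(i)$ list finitely many of the $\theta_{r,\alpha}$ and $b_{r,\alpha}(i)$ with $r<t$. Each $F_t$ is positive, bounded, independent of $n$, and continuous wherever the entries of $\boldsymbol\theta$ are positive. The scheme *recovers* $\mathbf x$ if $\mathbf x$ is the unique minimizer in some round.

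One round is the method of [1]. The definition also includes the algorithm of [6] and the two-step method of [1, 7]. Some restriction on the weights is necessary, since arbitrary functions of $(\mathbf A,\mathbf y)$ could find the support by exhaustive search.

All our statements hold for every choice among tied minimizers. A successful round can be recognized, because almost surely a feasible vector with fewer than $m$ nonzero entries equals $\mathbf x$.

## 4 Summary of Main Results

We consider two versions of the question of optimal weights.

- **Problem 1.** For which $\delta$ does a single scheme recover each admissible signal w.o.p.?
- **Problem 2.** For which $\delta$ does some scheme recover a signal from a given random model w.o.p.?

**Theorem 4.1.** *Let*
$$\boxed{\ \delta_{\min}=\sum_{j=1}^u\gamma_jM(p_j).\ }$$

*(a) If $\delta>\delta_{\min}$, there are a scheme and a constant $c>0$ such that, for all large $n$, each admissible signal is recovered with probability at least $1-e^{-cn}$. The scheme, its number of rounds and $c$ do not depend on the signal.*

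*(b) If $\delta<\delta_{\min}$, there is a sequence of admissible signals on which every scheme has $\|\hat{\mathbf x}^t-\mathbf x\|^2\ge\delta$ in all its rounds, w.o.p.*

Part (a) places no condition on the amplitudes or their dynamic range.

For fixed weights, the optimal threshold is $\delta_{\rm fix}=\sum_j\gamma_jM_1(p_j)$ [3, 4, 5]. Hence, as soon as some $p_j\in(0,1)$,
$$\delta_{\min}<\delta_{\rm fix}\le\delta_c\qquad\text{for every choice of weights in [1].}$$
To see the strict inequality, let $0<p<1$ and let $c$ attain $M_1(p)$. The risk of $\eta(\cdot\,;c)$ increases strictly to $1+c^2$ with the magnitude of the mean. So $M(p)\le M_1(p)$, and equality would force a maximizing sequence of laws to send its nonzero mass to infinity. Along that sequence, hard thresholding at a large level has limiting risk arbitrarily close to $p$ or less. This is a contradiction, because $p<M_1(p)$.

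**Theorem 4.2.** *In the random model, let*
$$\boxed{\ \delta_{\rm opt}=\max\Big\{\bar p,\ \sup_{s>0}s\operatorname{mmse}(s)\Big\}.\ }$$

*(a) If $\delta>\delta_{\rm opt}$, some scheme recovers $\mathbf x$ w.o.p. Moreover, one infinite sequence of rounds, independent of the $p_j$ and $\nu_j$, has a finite initial segment that does so for each model with $\delta_{\rm opt}<\delta$.*

*(b) If $\delta<\delta_{\rm opt}$, every scheme fails in all its rounds w.o.p. If $s\operatorname{mmse}(s)>\delta$ for some $s$, then $\|\hat{\mathbf x}^t-\mathbf x\|^2\ge\delta/s$ in all rounds w.o.p.*

For illustration, take one class. At $p=0.1$, the numerical values in [9] are about $0.30$ for $\delta_{\min}$ and $0.33$ for $\delta_{\rm fix}$. For Gaussian amplitudes at $p=0.4$, the value of $\delta_B$ found in [10] is about $0.59$, while $\delta_{\rm fix}\approx0.75$. The proofs do not use these numbers.

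## 5 Derivation of the Main Results

We first describe the large-$n$ limit of successive solutions. In this limit, each round reveals at most one new Gaussian observation of $X$. Section 5.3 shows that the accumulated signal-to-noise ratio cannot cross a point where $s\operatorname{mmse}(s)>\delta$. Section 5.4 shows that a sufficiently rich family of weights determines $X$ when $\delta>\delta_B$. Section 5.5 removes the dependence on the amplitudes.

### 5.1 Null Space Estimates

Let $\mathcal L=\ker\mathbf A$, a uniformly random subspace. We use the following theorem.

**Gordon's theorem [18].** *Let $\Sigma$ be a closed subset of the Euclidean unit sphere, with Gaussian width $\mathbb E\sup_{\mathbf h\in\Sigma}\mathbf g^T\mathbf h\le\sqrt m-1-\tau$, where $\tau>0$. A uniformly random subspace of codimension $m$ meets $\Sigma$ with probability at most $e^{-\tau^2/2}$.*

The next lemma is a standard inequality of Kashin type.

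**Lemma 5.1.** *For $0\le q<\delta$ there is an integer $C$ such that, for each fixed $I$ with $|I|\le qn$, w.o.p.*
$$\|\mathbf h\|\le C\|\mathbf h_{I^c}\|_1\qquad\text{for all }\mathbf h\in\mathcal L.$$
*The probability bound is uniform in $I$.*

*Proof.* If $\|\mathbf h_{I^c}\|_1\le\|\mathbf h\|/C$, then for every $K$,
$$\langle\mathbf g,\mathbf h\rangle\le\big(\|\mathbf g_I\|+K/C+\|\mathbf g1_{|\mathbf g|>K}\|\big)\|\mathbf h\|.$$
Choose $K$ and then $C$ large. The directions of these vectors then have width at most $(\sqrt\delta-\epsilon)\sqrt n$ for some $\epsilon>0$, and Gordon's theorem applies. ∎

Write
$$\phi_{\mathbf w}(\mathbf h)=\langle\mathbf w,|\mathbf x+\mathbf h|-|\mathbf x|\rangle,$$
so that a round minimizes $\phi_{\mathbf w}$ over $\mathcal L$. If $0\le\mathbf w\le b$, then
$$\phi_{\mathbf w}(\mathbf h)\ge\langle\mathbf w,|\mathbf h|\rangle-2bK-2b\|1_{|\mathbf x|>K}\|\,\|\mathbf h\|.\tag{2}$$
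Suppose the empirical laws of $\mathbf x$ are tight and all but a sufficiently small fraction of the weights exceed some $a>0$. Then (2) and Lemma 5.1 give, w.o.p.,
$$\phi_{\mathbf w}(\mathbf h)\ge c_1\|\mathbf h\|-c_2\quad\text{on }\mathcal L,\tag{3}$$
with constants $c_1,c_2>0$. We also have $|\phi_{\mathbf w}(\mathbf h)-\phi_{\mathbf w'}(\mathbf h)|\le\|\mathbf w-\mathbf w'\|\|\mathbf h\|$. Thus near-minimizers are bounded, and they remain near-minimizers under small changes of the weights.

**Lemma 5.2.** *In Lemma 5.1, put $\omega=6C$ and $\kappa=1/(16C^2)$. On the event of that lemma, suppose that $\mathbf w>0$ and $\|\mathbf w-1_I-\omega1_{I^c}\|\le1$. If $I^+\supseteq I$ and $|I^+\setminus I|\le\kappa n$, then every minimizer satisfies*
$$\|\hat{\mathbf x}-\mathbf x\|\le2(\omega+1)\max_{i\notin I^+}|x_i|.$$

*Proof.* Let $\tau$ be the maximum on the right and $\mathbf h=\hat{\mathbf x}-\mathbf x$. The triangle inequality gives
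$$0\ge\phi_{\mathbf w}(\mathbf h)\ge\omega\|\mathbf h_{I^c}\|_1-2\omega\|\mathbf h_{I^+\setminus I}\|_1-\|\mathbf h_I\|_1-\|\mathbf h\|-2(\omega+1)\tau.$$
The first four terms add up to at least $(6-3-1-1)\|\mathbf h\|$. ∎

### 5.2 The Limiting Recursion

Let $(J,X)$ be any pair with $\mathbb P(X\ne0)>0$, and let $Z_1,Z_2,\dots$ be independent standard normal variables. A *rule* is a sequence of bounded positive Borel functions $f_t$. We construct variables $\hat X_t=X+H_t$ and $V_t$, which describe the primal and dual solutions of round $t$. The weight is
$$W_t=f_t(J,\hat X_1,\dots,\hat X_{t-1}),$$
and we require $f_t$ to be continuous at almost every value of this argument.

Each round will be *new*, *stalled* or *final*. The recursion stops at a final round. Before round $t$, define:

- $\mathcal G_t$, the $\sigma$-field generated by $J$, $X$ and the $Z_r$ of the new rounds $r<t$;
- $\mathcal H_t$ and $\mathcal V_t$, the spans of the $H_r$ and of the $V_r$ of those rounds, which are mutually orthogonal by induction;
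- $\mathcal E_t$, the orthogonal complement of $\mathcal H_t+\mathcal V_t$ in $L^2$.

Write $Y=Y^\circ+Y^\perp$, with $Y^\perp$ the projection on $\mathcal E_t$. The closed convex cones
$$\mathcal C_t=\{H\in\mathcal H_t+\mathcal E_t:\langle Z_t,H\rangle\ge\sqrt\delta\,\|H^\perp\|\},$$
$$\mathcal D_t=\{V\in\mathcal V_t+\mathcal E_t:\langle Z_t,V\rangle\ge\sqrt{1-\delta}\,\|V^\perp\|\}$$
are dual to each other. Finally, put
$$\Phi_t(H)=\mathbb E\,W_t(|X+H|-|X|),\qquad\Psi_t(V)=\mathbb E\,(W_t|X|-VX).$$

**Lemma 5.3.** *The function $\Phi_t$ has a unique minimizer $H_t$ on $\mathcal C_t$. There is $V_t\in\mathcal D_t$ with $V_t\in W_t\,\partial|\hat X_t|$ and $\langle V_t,H_t\rangle=0$. Exactly one of the following holds.*

- ***New.*** *Both $H_t^\perp$ and $V_t^\perp$ are nonzero. There are $\sigma_t,c_t>0$ such that*
$$\sigma_tZ_t=H_t^\perp+c_tV_t^\perp,\qquad\|H_t^\perp\|^2=\delta\sigma_t^2,\qquad\mathbb P(\hat X_t\ne0)=\delta,$$
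$$\hat X_t=\eta\big(X+H_t^\circ+c_tV_t^\circ+\sigma_tZ_t;\ c_tW_t\big).\tag{4}$$
*Also, $V_t$ uniquely minimizes $\Psi_t$ over $\{V\in\mathcal D_t:|V|\le W_t\}$, and $\Psi_t(V_t)=-\Phi_t(H_t)$.*
- ***Stalled.*** *$H_t=H_r$ for an earlier new round $r$, and $V_t\in\mathcal V_t$.*
- ***Final.*** *$H_t=0$, $V_t^\perp\ne0$ and $\mathbb P(X\ne0)\le\delta$.*

*Uniqueness persists when the probability space is enlarged.*

We measure the distance between laws of tuples by the bounded Lipschitz distance, plus the differences of the second moments of their $H$ and $V$ components. An *$\epsilon$-run* is a sequence $\mathbf h^1,\dots,\mathbf h^T\in\mathcal L$ in which each $\mathbf h^t$ minimizes $\phi_{\mathbf w}$ over $\mathcal L$ to within $\epsilon$, for
$$\mathbf w=f_t(j,\mathbf x+\mathbf h^1,\dots,\mathbf x+\mathbf h^{t-1}).$$

**Lemma 5.4.** *Let $\mathbf x$ be independent of $\mathbf A$, and let the empirical law of $(j(i),x_i)$ converge w.o.p. to that of $(J,X)$. Suppose no round before $T$ is final. For each $\epsilon>0$ there is $\epsilon'>0$ such that, w.o.p., every $\epsilon'$-run has the empirical law of $(j,\mathbf x,\mathbf h^1,\dots,\mathbf h^T)$ within $\epsilon$ of the law of $(J,X,H_1,\dots,H_T)$.*

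For a recursion without a final round, let $\mathcal H_\infty$ and $\mathcal V_\infty$ be the closed spans of all the $H_t$ and all the $V_t$. These two spaces are orthogonal.

**Lemma 5.5.** *Suppose no round is final.*

*(a) There is $C$ such that $\|H\|\le C\|H\|_1$ on $\mathcal H_\infty$.*

*(b) If round $r$ is new, a bounded element of $\mathcal V_\infty$ that vanishes on $\{\hat X_r\ne0\}$ is zero.*

These lemmas are proved in Appendices B–D.

We next identify the information carried by a round. The $H_r$ of the new rounds are linearly independent, so there is a linear functional $\ell$ on their span with $\ell(H_r)=1$ for each of them. For $H$ in this span, $H+\ell(H)X$ is a linear combination of the $\hat X_r$. For a new round, put
$$\lambda_t=\frac{1-\ell(H_t^\circ)}{\sigma_t},\qquad Y_t=\lambda_tX+Z_t.$$
The argument of $\eta$ in (4) equals $\hat X_t+c_tV_t$. It also equals $\sigma_tY_t$ plus a linear combination of earlier $\hat X_r$ and $V_r$. By induction, the primal and dual variables of the new rounds, together with $J$, generate the same $\sigma$-field as $J$ and the $Y_r$.

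By sufficiency, the least mean square error for estimating $X$ from these variables after round $t$ is $\operatorname{mmse}(s_t)$, where
$$s_t=\sum_{r\le t\text{ new}}\lambda_r^2,\qquad s_0=0.$$
The innovations $H_r^\perp$, each taken in its own round, form an orthogonal basis of $\mathcal H_{t+1}$. They satisfy $\ell(H_r^\perp)=\sigma_r\lambda_r$ and $\|H_r^\perp\|^2=\delta\sigma_r^2$. Hence $\ell$ has squared norm $s_t/\delta$ on $\mathcal H_{t+1}$. Equivalently,
$$\rho_t:=\min\big\{\|H\|^2:H\in\operatorname{aff}(H_1,\dots,H_t)\big\}=\frac{\delta}{s_t}.\tag{5}$$

### 5.3 Lower Bound on the Threshold

Equation (5) gives $s_t\operatorname{mmse}(s_t)\le\delta$. This alone would allow a round to jump over an interval on which the inequality fails. We exclude such jumps by interpolation.

**Lemma 5.6.** *Set $s_t=\infty$ if round $t$ is final. Then $s\operatorname{mmse}(s)\le\delta$ for all finite $s\in(s_{t-1},s_t]$.*

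*Proof.* A stalled round has $s_t=s_{t-1}$, so assume the round is new or final. Write $Z=Z_t$ and $W=W_t$. Decompose
$$Z=\xi+\beta V_t^\perp,\qquad\xi\perp V_t^\perp.$$
Since $V_t\in\mathcal D_t$ and $V_t^\perp\neq0$, we have $\beta>0$ and $\|\xi\|^2\le\delta$. Also $H_t^\perp=\sigma\xi$, where $\sigma=\sigma_t$ for a new round and $\sigma=0$ for a final round.

For each finite $k\in[0,1/\sigma]$, minimize over $H\in\mathcal H_t+\mathcal E_t$ the function
$$\beta\,\mathbb E\,W(|kX+H|-|kX|)+\tfrac12\|H^\perp-Z\|^2.\tag{6}$$
It is convex and continuous. Since $\mathcal H_t$ is finite-dimensional, it is coercive, uniformly for bounded $k$. At a minimizer there is $V\in\mathcal V_t+\mathcal E_t$ with $V\in W\partial|kX+H|$ and $\beta V^\perp=Z-H^\perp$. Consequently
$$kX+H=\eta(kX+H^\circ+\beta V^\circ+Z;\ \beta W).\tag{7}$$

*Continuity.* Strict convexity determines $H^\perp$. All minimizers share the multiplier $V$, so they agree on $\{|V|<W\}$. By (7), this event has positive conditional probability given $\mathcal G_t$. Therefore $H^\circ$ is also unique. The objective is continuous in $k$, uniformly on bounded sets. By weak compactness and uniqueness,
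$$\lambda(k)=k-\ell(H^\circ)$$
is continuous.

*Endpoints.* At $k=0$ the minimizer is $\eta(Z;\beta W)$, which is odd in $Z$, so $\lambda(0)=0$. For a new round, the minimizer at $k=1/\sigma$ is $H_t/\sigma$, so $\lambda(1/\sigma)=\lambda_t$.

For a final round, comparison with $H=0$ in (6) gives $\Phi_t(H/k)\le1/(2\beta k)$. By (8) below, $H^\perp$ stays bounded. Thus $H^\circ/k$ is bounded as $k\to\infty$, and its limit points minimize $\Phi_t$ on $\mathcal C_t$. They are zero by Lemma 5.3, so $\lambda(k)\to\infty$. In both cases, $s_{t-1}+\lambda(k)^2$ takes every value required in the statement.

*A norm bound.* Since $V_t\in W\partial|k\hat X_t|$, monotonicity of the subdifferential gives
$$0\le\beta\langle V-V_t,H-kH_t\rangle=\langle\xi-H^\perp,H^\perp-k\sigma\xi\rangle.$$
So $H^\perp$ lies in the ball having the segment $[k\sigma\xi,\xi]$ as a diameter. As $0\le k\sigma\le1$,
$$\|H^\perp\|^2\le\|\xi\|^2\le\delta.\tag{8}$$

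*An estimator.* Let $G\in\mathcal H_t$ represent the functional $\delta\ell$. Then $\ell(G)=s_{t-1}$ and $\|G\|^2=\delta s_{t-1}$. Put $\lambda=\lambda(k)$ and $s=s_{t-1}+\lambda^2$. By (7), the variable
$$sX+G+\lambda H^\perp=(G+s_{t-1}X)+\lambda(H^\perp+\lambda X)$$
is a function of $J$, the earlier $Y_r$, and $\lambda X+Z$. These observations have total signal-to-noise ratio $s$. Hence
$$s^2\operatorname{mmse}(s)\le\|G+\lambda H^\perp\|^2\le\delta s_{t-1}+\delta\lambda^2=\delta s.\qquad∎$$

*Proof of Theorems 4.2(b) and 4.1(b).* If $s\operatorname{mmse}(s)>\delta$, Lemma 5.6 shows that no rule has a final round and that $s_t<s$ for all $t$. By (5), $\|H_t\|^2>\delta/s$. If $\delta<\mathbb P(X\neq0)$, Lemma 5.3 likewise excludes a final round, so $H_t\ne0$.

It remains to pass from schemes to rules, which we do by induction on the round. In a new or stalled round, $\hat X_r$ has mass $1-\delta$ at zero and a positive density elsewhere. Lemma 5.4 therefore shows that $\theta_{r,\alpha}$ converges w.o.p. to a positive constant. Apart from $o(n)$ indices, $b_{r,\alpha}(i)$ indicates whether $|\hat x_i^r|$ exceeds this constant.

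Substituting these limits in $F_t$ defines an almost surely continuous function $f_t$. The weights it produces differ from the actual weights by $o(1)$ in norm. By (3), the actual solutions form an $o(1)$-run, and Lemma 5.4 applies. This proves Theorem 4.2(b).

If $\delta<\delta_{\min}$, choose $(J,X)$ with $\mathbb P(J=j)=\gamma_j$, $\mathbb P(X\ne0\mid J=j)\le p_j$ and $\operatorname{mmse}(1)>\delta$. Take admissible signals with this limiting law and apply the same argument with $s=1$. ∎

### 5.4 Attaining the Bound

Fix a rule with $f_1=1$ that lists all elementary weight functions. Precisely, for every $r$, each elementary function of $(j,z_1,\dots,z_r)$ with values in a compact subinterval of $(0,\infty)$ occurs as some $f_t$ with $t>r$.

**Theorem 5.7.** *If $\delta>\delta_B(J,X)$, then either this rule has a final round, or $X$ is measurable with respect to $\mathcal P=\sigma(J,\hat X_1,\hat X_2,\dots)$. In both cases, $1_{X\ne0}$ can be approximated in $L^2$ by $[0,1]$-valued elementary functions of $J$ and finitely many $\hat X_t$.*

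*Proof.* In a final round, $\hat X_t=X$. Suppose there is no final round. Let $\mathcal T\subset L^2(\mathcal P)$ be the closed span of the differences $\hat X_t-\hat X_r=H_t-H_r$. Let $\mathcal R$ be the space of bounded $\mathcal P$-measurable variables orthogonal to $\mathcal T$. For a new round $r$, write $B_r=\{\hat X_r\ne0\}$.

**Step 1.** *Suppose $Y\in\mathcal R$ and $Y\operatorname{sign}(\hat X_r)\ge a>0$ on $B_r$. Then there is $V\in\mathcal V_\infty$ with $V=Y$ on $B_r$ and $|V|\le|Y|$ almost surely.*

Take $0<\epsilon<a$ and put $W=\max(|Y|,\epsilon)$, so that $Y\in W\partial|\hat X_r|$. Since $Y\perp\mathcal T$, every round $t$ satisfies
$$\mathbb E\,W(|\hat X_t|-|\hat X_r|)\ge\langle Y,\hat X_t-\hat X_r\rangle=0.$$
Choose a sequence of rounds $t$ whose weights lie in a fixed compact subinterval of $(0,\infty)$ and converge to $W$ in $L^2$. The corresponding $H_t$ are bounded, by $\Phi_t(H_t)\le0$, the analogue of (2), and Lemma 5.5(a). Using $W_t|\hat X_t|=V_t\hat X_t$ and $V_t\perp\mathcal T$, we obtain
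$$0\le\mathbb E\big(W_t|\hat X_r|-V_t\hat X_r\big)=\mathbb E\,W_t(|\hat X_r|-|\hat X_t|)\le\|W_t-W\|\,\|H_t-H_r\|\to0.$$
The first integrand is nonnegative, so $V_t\to Y$ in probability on $B_r$. A weak limit of the $V_t$ belongs to $\mathcal V_\infty$, equals $Y$ on $B_r$, and is bounded by $W$. Letting $\epsilon\to0$ and taking another weak limit proves the claim.

**Step 2.** *The dual variables are $\mathcal P$-measurable.*

By Step 1 and Lemma 5.5(b),
$$Y\in\mathcal R\ \text{ and }\ Y=V_r\text{ on }B_r\quad\Longrightarrow\quad|V_r|\le|Y|.\tag{9}$$
Take $Y=\mathbb E[V_r\mid\mathcal P]$. It belongs to $\mathcal R$ because $V_r\perp\mathcal T$. It equals $V_r$ on $B_r$, where $V_r=W_r\operatorname{sign}\hat X_r$ is already $\mathcal P$-measurable. By (9), conditional expectation does not decrease the norm of $V_r$. Hence $V_r=Y$.

**Step 3.** *We have $\mathcal R\subset\mathcal V_\infty$.*

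Round 1 is new. Let $R\in\mathcal R$, and apply Step 1 with $r=1$ to $Y=V_1+\epsilon R$, for small $\epsilon>0$. This gives a bounded $V\in\mathcal V_\infty$ such that $R'=Y-V$ vanishes on $B_1$. By Step 2, $R'\in\mathcal R$.

Now (9) gives $|V_1|\le|V_1+\lambda R'|$ almost surely, for all rational $\lambda$. Since $V_1\ne0$ almost surely, this forces $R'=0$. Thus $R=(V-V_1)/\epsilon\in\mathcal V_\infty$.

**Step 4.** *The signal is $\mathcal P$-measurable.*

Let $H^*$ be the element of least norm in the closed affine hull of the $H_t$. Then $H^*\perp\mathcal T$ and $H^*\perp\mathcal V_\infty$, and $X+H^*$ is $\mathcal P$-measurable. By Step 3, $\mathbb E[H^*\mid\mathcal P]$ annihilates $\mathcal R$.

Lemma 5.5(a) shows that $\mathcal T$ is closed in $L^1(\mathcal P)$, and its annihilator in $L^\infty(\mathcal P)$ is $\mathcal R$. The Hahn–Banach theorem gives $\mathbb E[H^*\mid\mathcal P]\in\mathcal T$. Since $H^*\perp\mathcal T$, this conditional expectation is zero.

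It follows that $X+H^*$ has the least mean square error among $\mathcal P$-measurable estimators of $X$. By Step 2, the observations $Y_r$ are $\mathcal P$-measurable. So for every $t$,
$$\|H^*\|^2\le\operatorname{mmse}(s_t)\le\frac{\delta_B}{s_t}=\frac{\delta_B}{\delta}\,\rho_t.$$
Since $\rho_t\downarrow\|H^*\|^2$ and $\delta_B<\delta$, we conclude that $H^*=0$. The last assertion of the theorem follows from martingale convergence and the density of elementary functions. ∎

### 5.5 Recovery for Arbitrary Amplitudes

Call a scheme *elementary* if each $F_t$ takes values in a compact subinterval of $(0,\infty)$ and is an elementary function of the class, the bits $b_{r,\alpha}(i)$, and the ratios $\hat x_i^r/\theta_{r',\alpha}$. The levels $\alpha$ are rational, and a ratio with zero denominator is set to zero. There are countably many elementary schemes. They are invariant under rescaling of $\mathbf x$, and they can be run one after another.

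Given a sequence of signals, call a sequence of sets $I$ determined by the signals *detectable* if the following holds. For every $\epsilon>0$, some elementary scheme and some $[0,1]$-valued elementary function of the same features produce a vector $\mathbf G$ with $\|\mathbf G-1_I\|\le\epsilon$ w.o.p. The empty set is detectable, and so is the union of two detectable sets.

**Lemma 5.8.** *Let $I_\infty$ be detectable, with $|I_\infty|/n\to q<\delta$ and $\min_{i\in I_\infty}|x_i|\to\infty$. The set $I_\infty$ may be empty. Let $I'\supseteq I_\infty$, and suppose the empirical law of $(j,\mathbf x,1_{I'})$ outside $I_\infty$ converges w.o.p. to that of $(J,X,1_{X\ne0})$. If*
$$\delta':=\frac{\delta-q}{1-q}>\delta_B(J,X),$$
*then $I'$ is detectable.*

*Proof.* If $X=0$ almost surely, then $|I'\setminus I_\infty|=o(n)$ and we are done. Otherwise, let $\mathcal L'$ be the restriction of $\mathcal L$ to the coordinates outside $I_\infty$. It is uniformly random of codimension $m-|I_\infty|$, so its measurement ratio tends to $\delta'$.

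Apply Theorem 5.7 to $(J,X)$ with ratio $\delta'$. It gives $f_1=1,f_2,\dots,f_T$ and an elementary $g(J,\hat X_1,\dots,\hat X_T)$ as close to $1_{X\ne0}$ as we wish.

Since $0<\mathbb P(\hat X_1\ne0)\le\delta'$, we can choose $\alpha_0\in(q,\delta)$ such that the upper quantile function of $|\hat X_1|$ is positive and continuous at $(\alpha_0-q)/(1-q)$. Let $\vartheta$ be its value there.

For a small rational $\epsilon_0>0$, obtain $\mathbf G$ with $\|\mathbf G-1_{I_\infty}\|\le\epsilon_0$. Choose rational $\alpha$ and $\vartheta'$ within $\epsilon_0$ of $\alpha_0$ and $\vartheta$. Then run $T$ further rounds, numbered from one, with weights
$$\mathbf w^t=\epsilon_0\mathbf G+(1-\mathbf G)\,f_t\Big(j,\frac{\vartheta'\hat{\mathbf x}^1}{\theta_{1,\alpha}},\dots,\frac{\vartheta'\hat{\mathbf x}^{t-1}}{\theta_{1,\alpha}}\Big).$$
On $I_\infty$ these weights have norm $O(\epsilon_0)$. Outside $I_\infty$ they are within $O(\epsilon_0)$ of the displayed $f_t$.

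Apply (2) outside $I_\infty$, and Lemma 5.1 with $I=I_\infty$. They show that $\|\hat{\mathbf x}^t-\mathbf x\|$ is bounded independently of $\epsilon_0$. Lemma 5.1 also lifts bounded elements of $\mathcal L'$ to bounded elements of $\mathcal L$. Therefore the restricted errors are $O(\epsilon_0)$-minimizers over $\mathcal L'$ for the displayed $f_t$.

By Lemma 5.4, the empirical law of $\hat{\mathbf x}^1$ outside $I_\infty$ is close to that of $\hat X_1$. On $I_\infty$, all but $o(n)$ of its entries diverge. So $\vartheta'/\theta_{1,\alpha}$ is w.o.p. arbitrarily close to one when $\epsilon_0$ is small.

By tightness and continuity of the $f_t$, the restricted errors form an $\epsilon'$-run, with $\epsilon'\to0$ as $\epsilon_0\to0$. Lemma 5.4 shows that $g$, evaluated at the rescaled solutions, approximates $1_{I'}$ outside $I_\infty$. Its maximum with $\mathbf G$ approximates $1_{I'}$ everywhere. ∎

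*Proof of Theorem 4.2(a).* Lemma 5.8, with $I_\infty=\emptyset$, shows that $I=\operatorname{supp}\mathbf x$ is detectable. Since $\bar p<\delta$, Lemma 5.2 applies to $I$. Take $\|\mathbf G-1_I\|\le1/\omega$. One more round, with weights $\mathbf G+\omega(1-\mathbf G)$, recovers $\mathbf x$. The concatenation of all elementary schemes is the required infinite sequence. ∎

*Proof of Theorem 4.1(a).* We have $\delta>\delta_{\min}\ge\bar p$. Fix $\omega$ and $\kappa$ from Lemma 5.2, using a value of $q$ between $\bar p$ and $\delta$. We first prove the following.

**Claim.** *Every deterministic sequence of admissible signals has a subsequence along which some elementary scheme succeeds w.o.p.*

Suppose $I\subseteq\operatorname{supp}\mathbf x$ is detectable; initially $I=\emptyset$. Run one round with weights $\mathbf G+\omega(1-\mathbf G)$, where $\|\mathbf G-1_I\|\le1/\omega$. If $|\operatorname{supp}\mathbf x\setminus I|\le\kappa n$ along a subsequence, Lemma 5.2 gives exact recovery.

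Otherwise, form $I^+$ by adding to $I$ the $\lfloor\kappa n\rfloor$ largest entries outside it. Rescale the signal so that $\max_{i\notin I^+}|x_i|=1$. By Lemma 5.2, the round has error at most $2(\omega+1)$.

Pass to a subsequence on which the empirical law of $(j,\mathbf x)$ converges on the extended real line. Let $q_j$ be its mass at infinity in class $j$, and let $q=\sum_jq_j\le\bar p$. Choose $a_n\to\infty$ and $\epsilon_n\to0$ slowly, and put
$$I_\infty=\{i:|x_i|>a_n\},\qquad I'=\{i:|x_i|>\epsilon_n\}.$$
For sufficiently slow choices, $|I_\infty|/n\to q$, and outside $I_\infty$ the empirical law of $(j,\mathbf x,1_{I'})$ converges to that of some $(J,X,1_{X\ne0})$ with $X$ finite.

The error of the round just performed is bounded. Hence its $\lceil\alpha n\rceil$ largest entries include all but $o(n)$ elements of $I_\infty$, for every $\alpha>q$. Taking $\alpha$ close to $q$ shows that $I_\infty$ is detectable.

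By (1), the concavity of $M$, and $M(1)=1$,
$$q+(1-q)\,\delta_B(J,X)\le\sum_j\Big[q_j+(\gamma_j-q_j)M\Big(\frac{\gamma_jp_j-q_j}{\gamma_j-q_j}\Big)\Big]\le\delta_{\min}<\delta,$$
where a term with $q_j=\gamma_j$ is read as $q_j$. So $I'$ is detectable by Lemma 5.8. It contains $I^+\setminus I$, whose entries have magnitude at least one.

Thus $I\cup I'$ is a detectable subset of the support with at least $\lfloor\kappa n\rfloor$ more elements than $I$. This can happen only a bounded number of times, which proves the claim.

Now let $\mathsf S_k$ be the concatenation of the first $k$ elementary schemes. If the theorem were false, there would be increasing dimensions $n_k$ and admissible signals on which $\mathsf S_k$ fails with probability greater than $e^{-n_k/k}$. Along this sequence, and every subsequence, each elementary scheme would fail with probability at least $e^{-o(n)}$. This contradicts the claim. ∎

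## 6 Conclusion and Future Work

We have determined the optimal threshold of weighted $\ell_1$ minimization with a bounded number of coordinatewise reweighting rounds. Uniformly over amplitudes, adaptation replaces the risk of soft thresholding in each class by the unrestricted minimax risk. For a given distribution, it reaches the Bayes message passing threshold, subject to having at least as many measurements as nonzero entries.

Our optimal scheme comes from an enumeration and a compactness argument. We obtain no explicit bound on its number of rounds, and we do not claim that the rule of [6] is optimal. Finding a simple optimal rule is the main remaining question. We also do not treat the critical values of $\delta$, non-Gaussian matrices, or a number of rounds that grows with $n$.

# Appendix. Proof of Important Lemmas

## A The Null Space Given Earlier Solutions

Call a round *regular* if its minimizer is unique and differs from $\mathbf x$. Almost surely such a minimizer has exactly $m$ nonzero entries. It then has a unique dual solution $\mathbf v\in\mathcal L^\perp\cap\mathbf w\,\partial|\hat{\mathbf x}|$.

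**Lemma A.1.** *Fix $k$. Suppose the weights in each round are measurable functions of $\mathbf x$, independent auxiliary randomness, and earlier primal and dual solutions. Condition on these data for $k$ regular rounds. Let $\mathsf H$ and $\mathsf V$ be the spans of the errors $\mathbf h^r$ and of the duals $\mathbf v^r$. Let $\mu$ be the uniform law on the $(n-m)$-dimensional subspaces satisfying $\mathsf H\subseteq\mathcal L\subseteq\mathsf V^\perp$. Then, for every Borel set $E$,*
$$\mathbb P(\mathcal L\in E\mid\text{history})\le n^{O(k^2)}\mu(E)^{1/2}.$$

*Proof.* For $|B|=m$, parametrize the complements of $\mathbb R^B$ as $\mathcal L=\{\mathbf h:\mathbf h_B=\mathbf Q\mathbf h_{B^c}\}$. Put
$$\Delta_B=\det(\mathbf I+\mathbf Q\mathbf Q^T)^{-1/2}.$$
This is the absolute determinant of the projection from $\mathbb R^B$ to $\mathcal L^\perp$. Substituting $\mathbf Q=-\mathbf A_B^{-1}\mathbf A_{B^c}$ in the Gaussian density shows that the uniform law has density proportional to $\Delta_B^n$ in this chart.

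The conditions $\mathsf H\subseteq\mathcal L\subseteq\mathsf V^\perp$ define an affine subspace of the chart. Suppose it is nonempty. Write $\mathcal L=\mathsf H\oplus\mathcal L'$, with $\mathcal L'\subseteq\mathsf E=(\mathsf H+\mathsf V)^\perp$, and let $\mathsf S$ be the projection of $\mathbb R^B\cap\mathsf V^\perp$ on $\mathsf E$. The map $\mathcal L\mapsto\mathcal L'$ is an affine bijection onto the chart of complements of $\mathsf S$ in $\mathsf E$.

Split $\mathbb R^B$ into $\mathbb R^B\cap\mathsf V^\perp$ and its orthogonal complement, and split $\mathcal L^\perp$ into $\mathsf E\ominus\mathcal L'$ and $\mathsf V$. The projection defining $\Delta_B$ becomes block triangular. Thus $\Delta_B$ is a constant times the corresponding determinant for $\mathsf S$ and $\mathcal L'$ in $\mathsf E$. Consequently, on this affine subspace,
$$d\mu\propto\Delta_B^{\,n-\dim\mathsf H-\dim\mathsf V}\,d\mathbf Q.\tag{10}$$

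Fix the support $B$ and the sign vector $\mathbf s$ of a regular solution. Its error and dual are affine functions of $\mathbf Q$. In the coordinates $(B,B^c)$,
$$\mathbf h=(-\mathbf Q\mathbf x_{B^c},\,-\mathbf x_{B^c}),\qquad\mathbf v=(\mathbf w_B\mathbf s,\,-\mathbf Q^T(\mathbf w_B\mathbf s)).$$
Unique optimality means that $\operatorname{sign}(\mathbf x+\mathbf h)_B=\mathbf s$ and $|v_i|<w_i$ outside $B$. These conditions depend only on $(\mathbf h,\mathbf v)$. The fibers of the affine map are given by $\mathbf h\in\mathcal L$ and $\mathbf v\perp\mathcal L$.

By Fubini's theorem, (10) and induction, the conditional law of $\mathcal L$ therefore has density proportional to $\prod_{r\le k}\Delta_{B_r}^{e_r}$ with respect to $\mu$. Here $e_r\in\{0,1,2\}$ is the increase of $\dim\mathsf H+\dim\mathsf V$ in round $r$.

Under $\mu$, each $\Delta_{B_r}^2$ is a constant times a Wilks determinant ratio. By [20], this ratio is distributed as a product of independent $\mathrm{Beta}(i/2,d'/2)$ variables, $1\le i\le m'$, where $m'=m-\dim\mathsf V$ and $d'=n-m-\dim\mathsf H$.

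Let $L_r$ be the centered logarithm of $\Delta_{B_r}^2$. For $a\ge0$, the second derivative of $\log\mathbb E_\mu e^{aL_r}$ is at most
$$\sum_{i\le m'}(\log\Gamma)''(i/2)\le\sum_{i\le n}\Big(\frac2i+\frac4{i^2}\Big)\le\Lambda:=2\log n+9.$$
So $\mathbb E_\mu e^{aL_r}\le e^{\Lambda a^2/2}$.

The density is $e^{\sum e_rL_r/2}$ divided by its mean, and this mean is at least one by Jensen's inequality. By Hölder's inequality, the second moment of the density is at most $e^{2\Lambda k^2}$. The Cauchy–Schwarz inequality finishes the proof. ∎

## B Proof of Lemma 5.3

We argue by induction and omit the subscript $t$. For an earlier new round $r$, put $N_r=\{\hat X_r=0\}$, so that $\mathbb P(N_r)=1-\delta$. The *last index* of a nonzero element of $\mathcal H$ or $\mathcal V$ is the last new round that occurs in its expansion. We use four facts.

**(F1)** Given $\mathcal G_r$, each of $\hat X_r>0$, $\hat X_r<0$ and $\hat X_r=0$ has positive probability, and $\hat X_r$ has a density away from zero. On $N_r$, the variable $V_r$ is a nonconstant affine function of $Z_r$. This follows from (4).

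**(F2)** $X\notin\mathcal H$. This is clear if $\mathcal H=\{0\}$. Otherwise $X\in\mathcal H$ would give $\hat X_1\perp V_1$, whereas $\hat X_1V_1=W_1|\hat X_1|$.

**(F3)** If $V\in\mathcal V$ has last index $r$, then $|V|\ne W$ almost surely on $N_r$. Indeed, given $\mathcal G_r$ and $N_r$, the weight $W$ depends only on the later new $\hat X$'s. By (F1), their joint law with $Z_r$ is absolutely continuous with respect to a product of Lebesgue measure for $Z_r$ and Lebesgue measure plus an atom at zero for the others. For each value of the others, at most two values of $Z_r$ give $|V|=W$.

**(F4)** If $Y\in L^2$ agrees with a $\mathcal G$-measurable variable outside an event $Q\in\mathcal G$, then $\langle Z,Y\rangle\le\sqrt{\mathbb P(Q)}\,\|Y\|$. Equality requires $Y$ to be a multiple of $Z1_Q$. This is the Cauchy–Schwarz inequality.

*Existence.* For $H\in\mathcal C$,
$$\sqrt\delta\,\|H^\perp\|\le K\|H\|_1+\|Z1_{|Z|>K}\|\,\|H\|.$$
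Also $\|H^\circ\|\le C_0(\|H\|_1+\|H^\perp\|)$, because $\mathcal H$ is finite-dimensional. Taking $K$ large gives $\|H\|\le C\|H\|_1$ on $\mathcal C$. As in (3), $\Phi$ is then coercive on $\mathcal C$.

Since $\Phi$ is convex and Lipschitz, it has a minimizer $H$. There is a subgradient $V\in\mathcal D$ with $\langle V,H\rangle=0$. Call $(H,V)$ an *optimal pair*, and put $\hat X=X+H$. We classify all such pairs.

*Case 1: $H^\perp\ne0$ and $V^\perp\ne0$.* These vectors are orthogonal. Bessel's inequality and the two cone conditions force
$$Z=\sqrt\delta\,\frac{H^\perp}{\|H^\perp\|}+\sqrt{1-\delta}\,\frac{V^\perp}{\|V^\perp\|}.\tag{11}$$
This defines $\sigma$ and $c$, and (4) follows from $V\in W\partial|\hat X|$. Gaussian integration by parts gives $\delta\sigma=\langle Z,H\rangle=\sigma\,\mathbb P(\hat X\ne0)$.

*Case 2: $V^\perp=0$.* If $V=0$, then $H=-X$. This gives $\langle Z,H\rangle=0$, so $X\in\mathcal H$, contrary to (F2). Hence $V$ has a last index $r$, and $\hat X=0$ on $N_r$ by (F3). In particular $H\ne0$, by (F1).

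By (F4), $H^\perp=aZ1_{N_r^c}$ for some $a$. But $\hat XV\ge0$ and $V$ is $\mathcal G$-measurable, with $V\neq0$ wherever $\hat X\ne0$. So $\hat X$ cannot take both signs given $\mathcal G$, and $a=0$.

*Case 3: $H^\perp=0$ and $H\ne0$.* Let $r'$ be the last index of $H$. By (F1), $\hat X\ne0$ almost surely outside $N_{r'}$, so $V$ is $\mathcal G$-measurable there. By (F4), $V^\perp$ is a multiple of $Z1_{N_{r'}}$. Since $V$ and $V^\circ$ are bounded, $V^\perp=0$.

Case 2 now gives $N_r\subseteq N_{r'}$. These events have equal probability, so they coincide, and $r=r'$ by (F1). Let $a$ be the coefficient of $H_r$ in $H$. The variable $\hat X-a\hat X_r$ is $\mathcal G_r$-measurable and vanishes on $N_r$, so it is zero. Then $(1-a)X\in\mathcal H$, so $a=1$. The round is stalled.

*Case 4: $H=0$.* By Case 2, $V^\perp\ne0$. Applying (F4) to $V^\perp$ with $Q=\{X=0\}$ gives $\mathbb P(X\ne0)\le\delta$. The round is final.

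*Primal uniqueness.* If $H'$ is another minimizer, then $(H',V)$ is also an optimal pair. If $V^\perp=0$, both minimizers equal $H_r$, where $r$ is the last index of $V$.

Otherwise, either both are zero or one of them, say $H$, falls under Case 1. By (11), $H'-H=aH+H''$ with $H''\in\mathcal H$. This difference vanishes on $\{|V|<W\}$, where $H=-X$. That event has positive conditional probability given $\mathcal G$, so $H''=aX$. By (F2), $H'=H$.

*Dual uniqueness.* For $V'\in\mathcal D$ with $|V'|\le W$,
$$\Phi(H)+\Psi(V')=\mathbb E(W|\hat X|-V'\hat X)+\langle V',H\rangle\ge0,$$
with equality exactly when $(H,V')$ is an optimal pair. In a new round, (11) then gives $V'-V=aV+V''$ with $V''\in\mathcal V$. This difference vanishes where $\hat X\ne0$. Both signs of $\hat X$ have positive conditional probability, so $V''+aW=V''-aW=0$. Thus $V'=V$.

Every argument above applies on any enlarged probability space. ∎

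## C Proof of Lemma 5.4

We construct a *reference run* $\tilde{\mathbf h}^t$ by induction. Its weights $\tilde{\mathbf w}^t$ are obtained by applying $f_t$ to the earlier reference solutions and multiplying each coordinate by an independent uniform variable in $[1,1+1/n]$. Distinct basic solutions have distinct supports, so this perturbation makes the minimizer unique almost surely.

In a new round we solve the program and record its error $\tilde{\mathbf h}^t$ and dual $\tilde{\mathbf v}^t$. In a stalled round we copy the appropriate earlier error, and in a final round we set $\tilde{\mathbf h}^t=0$.

The *history* before round $t$ is the tuple of $j$, $\mathbf x$, and the errors and duals of earlier new rounds. The induction hypothesis is that its empirical law converges w.o.p. to that of the corresponding limit variables, and that those rounds are regular w.o.p.

**Lemma C.1.** *Let $\mathcal K_n$ be uniformly bounded sets of vectors determined by the history and $\tilde{\mathbf w}^t$. Suppose that $\mathcal L$ meets $\mathcal K_n$ with probability at least $e^{-o(n)}$ along a subsequence. Then, along a further subsequence, there are convergent realizations of the history and vectors $\mathbf h_n\in\mathcal K_n$ whose joint empirical law converges weakly to that of the limit history and some $H'\in\mathcal C_t$, on an enlarged space. If $\langle Z_t,H'\rangle=\sqrt\delta\|H'^\perp\|$, then also $\|\mathbf h_n\|\to\|H'\|$.*

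*The same holds for $\mathcal L^\perp$, with $\mathcal D_t$ and $1-\delta$ in place of $\mathcal C_t$ and $\delta$.*

*Proof.* The history converges w.o.p., so we can choose convergent realizations for which the conditional probability of meeting $\mathcal K_n$ is at least $e^{-o(n)}$. By Lemma A.1, the same is true under $\mu$. Under $\mu$, we have $\mathcal L=\mathsf H\oplus\mathcal L'$, where $\mathcal L'$ is uniform of codimension $m-O(1)$ in $\mathsf E$.

Let $\mathbf h^\perp$ denote projection on $\mathsf E$. If some $\mathbf h\in\mathcal K_n\cap\mathsf V^\perp$ has $\mathbf h^\perp=0$, select it. Otherwise, Gordon's theorem shows that the directions of these projections have width at least $\sqrt m-o(\sqrt n)$.

Gaussian concentration and the law of large numbers now give vectors $\mathbf g_n$ and $\mathbf h_n\in\mathcal K_n\cap\mathsf V^\perp$ with two properties. First, $\mathbf g_n$ converges jointly with the history to $Z_t$, with second moments. Second,
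$$\langle\mathbf g_n,\mathbf h_n^\perp\rangle\ge(\sqrt\delta-o(1))\|\mathbf h_n^\perp\|.$$

Take a joint weak limit, and call its last component $H'$. The vectors $\mathbf h_n$ are bounded, while $\mathbf g_n$ and the earlier errors and duals are uniformly square integrable. So their inner products with $\mathbf h_n$ converge. The limiting Gram matrix of the errors is nonsingular, so the projection of $\mathbf h_n$ on $\mathsf H$ converges as well. Hence $H'\perp\mathcal V_t$ and
$$\langle Z_t,H'\rangle\ge\sqrt\delta\limsup\|\mathbf h_n^\perp\|\ge\sqrt\delta\,\|H'^\perp\|.$$
Both assertions follow. The proof for $\mathcal L^\perp$ is identical. ∎

Write $\phi=\phi_{\tilde{\mathbf w}^t}$ and $\phi^*=\Phi_t(H_t)$. The dual program minimizes
$$\psi(\mathbf v)=\langle\tilde{\mathbf w}^t,|\mathbf x|\rangle-\langle\mathbf v,\mathbf x\rangle$$
over $\mathbf v\in\mathcal L^\perp$ with $|\mathbf v|\le\tilde{\mathbf w}^t$. Linear programming duality gives $\min\psi=-\min\phi$.

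*Near-optimal vectors.* For each $\epsilon>0$ there is $\epsilon'>0$ such that, w.o.p., every $\mathbf h\in\mathcal L$ with $\phi(\mathbf h)\le\phi^*+\epsilon'$ is, jointly with the history, within $\epsilon$ of $H_t$ in law.

If not, take a subsequence with $\epsilon'\to0$, and apply Lemma C.1 to the offending vectors, which are bounded by (3). Uniform integrability gives $\Phi_t(H')\le\phi^*$, so $H'=H_t$ by Lemma 5.3. In all three types of round, $\langle Z_t,H_t\rangle=\sqrt\delta\|H_t^\perp\|$. Hence the second moments converge too, which is a contradiction.

In a new round, the same argument applies to feasible duals with $\psi(\mathbf v)\le-\phi^*+\epsilon'$. Here we use Fatou's lemma, since the summands of $\psi$ are nonnegative.

*Optimal value.* If $\min\phi\le\phi^*$, the minimizer is close to $H_t$ in law, so $\min\phi\ge\phi^*-o(1)$.

In a new round, if $\min\phi\ge\phi^*$, the optimal dual is close to $V_t$ in law. Fatou's lemma then gives $\min\psi\ge-\phi^*-o(1)$. In a stalled or final round, the vector $\tilde{\mathbf h}^t$ is feasible and has value $\phi^*+o(1)$. Thus $\min\phi\to\phi^*$ w.o.p. in every case.

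*Joint law.* In a new round, any joint limit of the history, error and dual has the two marginals just identified. It also satisfies $V\in W_t\partial|X+H|$. Given the history, this is a monotone curve, and a law on a monotone curve is determined by its marginals. So the joint limit is the one in Lemma 5.3. Since $H_t\ne0$, the round is regular w.o.p. This completes the induction for the reference run.

*Arbitrary runs.* The near-minimizers of $\phi$ form a convex set, and all have norm close to $\|H_t\|$. By the parallelogram identity they are close to one another, and hence to $\tilde{\mathbf h}^t$.

Suppose an $\epsilon'$-run is close to the reference run before round $t$. Boundedness and almost sure continuity of $f_t$ make its weights close to $\tilde{\mathbf w}^t$. By (3), its next error is a near-minimizer of $\phi$, so it is close to $\tilde{\mathbf h}^t$. Induction over the finitely many rounds proves the lemma. ∎

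## D Proof of Lemma 5.5

Take any sequence of signals with limiting law $(J,X)$, and its reference run.

(a) Apply Lemma 5.1, with $I=\emptyset$, to a finite linear combination of the reference errors and pass to the limit. The inequality extends to the closure.

(b) Let $V\in\mathcal V_\infty$ be bounded and vanish outside $N_r$. Approximate it by finite linear combinations of the $V_t$. The same combinations of reference duals lie in $\mathcal L^\perp$. A diagonal argument shows that, with probability tending to one, $\mathcal L^\perp$ contains a vector whose joint empirical law with the history through round $r$ tends to that of the limit history and $V$.

By Lemma C.1 with $t=r+1$, there is $V'\in\mathcal D_{r+1}$ having the same joint law with this history as $V$. In particular, $V'$ is bounded and vanishes outside $N_r$. By (F4), $V'^\perp$ is a multiple of $Z_{r+1}1_{N_r}$. Boundedness forces $V'^\perp=0$.

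Thus $V'=aV_r+V''$ with $V''\in\mathcal V_r$. It vanishes on both $\{\hat X_r>0\}$ and $\{\hat X_r<0\}$. By (F1), $V''+aW_r=V''-aW_r=0$. Hence $V'=0$, and so $V=0$. ∎
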